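# Controlling Quantum Chaos: Targeting with a Weakly Modulated Kicked Rotor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical targeting guides a chaotic system to a chosen state with perturbations that can be as small as desired. The quantum version constructed for the kicked rotor by Tomsovic, Urbina, and Richter (arXiv:2305.14187) changes the Hamiltonian at order one, and its basic form leaves an error generically of order $\hbar$. Here it is proved that an arbitrarily weak modulation of the strength and phase of the existing kicks suffices. For every kicking strength, any Gaussian wave packet can be sent to any other with infidelity $O(\hbar^k)$, for any prescribed $k$, in a number of kicks independent of $\hbar$. For large kicking strength and hyperbolic endpoints, a modulation of size $\epsilon$ gives infidelity $O[(\hbar/\epsilon^{12})^k]$ in $O(\ln\epsilon^{-1})$ kicks, and this order of the time is optimal. Wave packets of arbitrary shape can also be converted into one another in $O(\ln\hbar^{-1})$ kicks.

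## I. Introduction

The appeal of targeting in classical chaos is that it is both fast and weak [1,2]. A perturbation of size $\epsilon$ is amplified to the size of phase space in a time of order $\ln\epsilon^{-1}$, so the system does nearly all the work. For a quantum wave packet the same instability is an obstacle, since it stretches the packet as quickly as it moves its center.

Tomsovic, Urbina, and Richter first overcame this by inserting unitary transformations that undo the stretching [3]. They then constructed a time-dependent kicked rotor for which the desired heteroclinic orbit is stable [4], and the approach was carried over to Bose-Hubbard systems [5]. The protocol of Ref. [4] replaces every kick, adds kicks at half periods, and uses two shift operators. Its error vanishes as $\hbar\to0$, and higher accuracy is obtained with additional spatial harmonics. However, the control Hamiltonian differs from the chaotic one at order one, so the weakness of classical targeting is lost.

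Weak control of quantum chaos has been approached from other directions [6–8]. The closest work is that of Beringer *et al.* [6]. They argue from random matrix theory, and show numerically, that perturbations of order $\hbar$ connect arbitrary states in logarithmic time. Their perturbation is a disordered potential with up to $3N$ optimized coefficients, where $N\propto\hbar^{-1}$ is the Hilbert space dimension. Other methods rely on measurement and feedback [9], or on a few harmonics of unbounded strength [10].

This paper proves that coherent targeting is possible with a control that is weak, smooth, and has only two parameters per kick: its strength and its phase. These are natural parameters in optical lattice realizations of the rotor [11]. No kicks, harmonics, or shift operators are added. For strong chaos, the modulation and the error can both vanish as powers of $\hbar$, the latter as an arbitrarily high power, while the time stays logarithmic.

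The mechanism is the failure of uniform hyperbolicity. At a tangency between stable and unstable manifolds, a stretched packet is turned onto the contracting direction, and the chaotic dynamics refocuses it. Several ingredients have precedents. Persistent tangencies are due to Newhouse [12] and, for the standard map, Duarte [13]. Exchanging stable and unstable directions by small perturbations underlies the Mañé-Bochi theorem [14]. Return maps near tangencies are known to be extremely flexible [15]. Canceling errors order by order is the idea behind composite pulses [16]. What is new here is the quantum control statements and their error bounds.

Section II introduces the model, and Sec. III reduces the quantum problem to a classical one. The three main results are in Sec. IV, followed by conclusions. The appendices prove the four lemmas used along the way.

## II. Background

### A. The modulated kicked rotor

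Positions and momenta are $2\pi$ times those of Ref. [4]. Phase space is the torus of side $2\pi$, and $\hbar=2\pi/N$, with $N$ even and null Bloch phases. A *protocol* $u$ is a list of $T$ kicks,

$$V_n(x)=-K_n\cos(x-\phi_n),\qquad \hat U_n=e^{-i\hat p^2/2\hbar}e^{-iV_n(\hat x)/\hbar},\qquad \hat U=\hat U_{T-1}\cdots\hat U_0 .\tag{1}$$

The uncontrolled rotor has $K_n=K\ge0$ and $\phi_n=0$. The *size* of a protocol is $\max_n|K_ne^{i\phi_n}-K|$. It bounds the change of the potential and of each of its derivatives. Sizes are at most 1 unless stated otherwise.

The classical mapping is $p_{n+1}=p_n-V_n'(x_n)$, $x_{n+1}=x_n+p_{n+1}$. Write $z_n=(x_n,p_n)$, and let $F_u$ be the $T$-step map. With $x_{-1}=x_0-p_0$, uncontrolled orbits satisfy

$$x_{n+1}+x_{n-1}=g(x_n)\pmod{2\pi},\qquad g(x)=2x-K\sin x .\tag{2}$$

To first order, an initial deviation $(X,P)$ produces a position deviation $Z_n$ at time $n$. It is the linear form given by

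$$Z_{-1}=X-P,\quad Z_0=X,\quad Z_{n+1}+Z_{n-1}=d_nZ_n,\quad d_n=2-V_n''(x_n).\tag{3}$$

Let $|Z|$ be the Euclidean norm of the coefficients and $Z\wedge Z'$ the Poisson bracket. Then $Z_n\wedge Z_{n+1}=1$. The stability matrix $M$ maps $(X,P)$ to $(Z_T,Z_T-Z_{T-1})$.

### B. Wave packets and their propagation

A *profile* is a normalized Schwartz function $\chi$. The packet with this profile centered at $z=(x_z,p_z)$ is

$$\psi_{z,\chi}(x)=\hbar^{-1/4}e^{ip_z(x-x_z)/\hbar}\,\chi\big[(x-x_z)/\sqrt\hbar\big].\tag{4}$$

The initial and target states $|\alpha\rangle$, $|\beta\rangle$ are such packets, centered at $z_0=z_\alpha$ and $z_\beta$, periodized onto the torus and normalized. Except in Sec. IV C, the profile is the oscillator ground state $|0\rangle$, as in Ref. [4]. The error is

$$\Delta=1-|\langle\beta|\hat U|\alpha\rangle|^2 .\tag{5}$$

Consider first the line, with $(\hat x,\hat p)=z_\alpha+\sqrt\hbar(\hat X,\hat P)$. Let $R_n(y)$ be $V_n(x_n+y)$ minus its quadratic Taylor polynomial. Let $\hat L_n$ be the $n$-step propagator with all the $R_j$ omitted, i.e. linearized wave packet dynamics [17]. Then $\hat L_n^\dagger(\hat x-x_n)\hat L_n=\sqrt\hbar\hat Z_n$, which gives the exact factorization

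$$\hat U=\hat L_T\hat W,\qquad \hat W=\hat W_{T-1}\cdots\hat W_0,\qquad \hat W_n=e^{-iR_n(\sqrt\hbar\hat Z_n)/\hbar}.\tag{6}$$

Up to a phase, $\hat L_T$ moves the center to $z_T$ and applies to the profile the metaplectic operator $\hat M$, the quantization of $M$.

Equation (6) displays two difficulties. First, a protocol with $|d_n|\ge3$ throughout has $\|M\|\ge2^{T-1}$. Weak control along a strongly hyperbolic orbit therefore delivers a highly squeezed packet. Second, even if $M$ is a rotation, as in Ref. [4], the first correction to the state is $-\frac i6\sqrt\hbar\sum_nV_n'''(x_n)\hat Z_n^3|0\rangle$. Unless this vector vanishes, $\Delta$ is of order $\hbar$.

## III. Weak-control formulation of quantum targeting

### A. Prescribing the orbit and its stability

Choose any positions $x_{-1},\dots,x_T$. Choose any linear forms with $Z_{-1}=X-P$, $Z_0=X$, and $Z_n\wedge Z_{n+1}=1$. Then $Z_{n+1}+Z_{n-1}$ is parallel to $Z_n$, which defines $d_n$. These data are realized by the kicks

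$$V_n(x)=-K\cos x+c_n\cos(x-x_n)+s_n\sin(x-x_n),$$

$$c_n=d_n-g'(x_n),\qquad s_n=g(x_n)-x_{n+1}-x_{n-1}\pmod{2\pi}.\tag{7}$$

They have the form (1), and the size is $\max_n(c_n^2+s_n^2)^{1/2}$. A weak protocol is thus an approximate solution of the uncontrolled orbit and stability equations.

### B. Canceling quantum corrections

Fix an integer $k\ge1$ and put $D=2k$. A *jet* means the Taylor polynomial of degree $D+1$, at the origin, of a local area-preserving map. Jets form a finite-dimensional manifold $\mathcal J$. Those fixing the origin form a connected Lie group $G$, and those that also have unit linear part form a nilpotent subgroup $\mathcal N$.

Let $\Lambda\ge1$ be a scale, to be thought of as the largest stretching that occurs. Define

$$f_\Lambda(y)=\Lambda^3\big[F_u(z_\alpha+\Lambda^{-3}y)-z_\beta\big],\qquad \xi=f_\Lambda(0),\qquad \eta=\sqrt\hbar\,\Lambda^3 .\tag{8}$$

**Lemma 1.** *Let $J$ be a smooth map from a closed parameter ball into $\mathcal J$. Suppose that at the center, $J$ is the identity jet and its derivative is onto. For each $C_0$ there are $\delta_*>0$ and $C$, depending only on $K,k,C_0,J$, with the following property.*

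*Take a continuous family of protocols over the ball. Suppose that throughout the ball $\sum_n|Z_n|\le C_0\Lambda$ and the jet of $f_\Lambda$ is within $\delta_*$ of $J$. Then some member has*

$$\Delta\le C(\hbar\Lambda^6)^k .\tag{9}$$

The constants do not depend on $T$ or $\Lambda$. Quantum corrections can therefore be absorbed by slightly detuning the classical map, even for long protocols.

### C. Cubic gates

A *word* is a list $(t_i,\ell_i)$, $i=1,\dots,m$, of real strengths and nonzero real linear forms. Let $\mathcal C$ be the composition of the time-one flows of the Hamiltonians $t_i\ell_i^3$. Let $\hat{\mathcal C}$ be the corresponding product of the gates $e^{-it_i\hat\ell_i^3}$.

A protocol *imitates* the word at scale $\Lambda$ with precision $\delta$ if the times $-1,\dots,T$ split into $m$ consecutive groups such that, in group $i$,

$$Z_n/\Lambda=w_n\ell_i+Y_n,\qquad \Big|\tfrac16\sum_{n\in\text{group }i}V_n'''(x_n)w_n^3-t_i\Big|\le\delta .\tag{10}$$

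Here the $w_n$ are numbers with $w_{-1}=w_T=0$ and $\sum_n|w_n|\le C_0$, and the $Y_n$ are forms with $\sum_n|Y_n|\le\delta$.

**Lemma 2.** *For such a protocol, with $\delta\le1$:*

*(a) The jet of $f_\Lambda$ is within $C(\delta+\Lambda^{-2})$ of that of $\xi+M\circ\mathcal C$.*

*(b) If $\Lambda=\hbar^{-1/6}$ and $z_T=z_\beta$, the periodized packet $\psi_{z_\alpha,\chi}$ is mapped, up to a phase, to within $C(\delta+\Lambda^{-2})^{1/2}$ of the periodized packet $\psi_{z_\beta,\hat M\hat{\mathcal C}\chi}$.*

*The constant depends only on $K,k,C_0,\chi$, the $\ell_i$, and a bound on $M$.*

Both lemmas are proved in Appendix A.

## IV. Application to the quantum kicked rotor

### A. Arbitrary kicking strength

Call a protocol *regular* if the derivative of the jet of $F_u$ at $z_\alpha$, with respect to the $2T$ cosine and sine coefficients of the kicks, is onto. Appendix B proves the following.

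**Lemma 3.** *For every $K$, every $\epsilon>0$, and all $z_\alpha,z_\beta$, each element of $G$ is the jet of $f_1$ for some regular protocol of size less than $\epsilon$.*

**Result 1.** *For every $K\ge0$, all $z_\alpha,z_\beta$, every $\epsilon>0$, and every $k$, there are $T$ and $C$ independent of $\hbar$ such that, for each $\hbar$, some protocol of $T$ kicks and size at most $\epsilon$ has*

$$\Delta\le C\hbar^k .\tag{11}$$

To prove this, realize the identity jet by Lemma 3. Apply Lemma 1 with $\Lambda=1$ to a small ball of neighboring protocols, taking for $J$ their actual jets.

Result 1 covers the example of Ref. [4], where $K=8$, $z_\alpha=(\pi,0)$, and $z_\beta=(0,0)$. It does not need chaos, and it gives no estimate of $T$.

### B. Strong chaos and logarithmic time

Put $\theta=1/250$ and define the hyperbolic zone $\mathcal H=\{x:|\cos x|\ge\theta\}$. Call the endpoints *hyperbolic* if the uncontrolled forward orbit of $z_\alpha$ and backward orbit of $z_\beta$ have all but finitely many positions in $\mathcal H$. The two fixed points used in Ref. [4] qualify. Appendix C proves the following.

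**Lemma 4.** *There is an absolute constant $K_0$ with this property. Let $K\ge K_0$, let the endpoints be hyperbolic, and let $M^*\in SL_2(\mathbb R)$. Then there are forms $\ell_{\rm in},\ell_{\rm out}$ such that the following holds for every word with nonzero strengths $t^*$, no parallel neighboring forms, first form $\ell_{\rm in}$, and last form $\ell_{\rm out}$.*

*Take $0<\delta<1$, $\Lambda$ sufficiently large, and $(t,M,\xi)$ in a fixed neighborhood of $(t^*,M^*,0)$. There is a protocol, continuous in $(t,M,\xi)$, with stability matrix $M$ and $f_\Lambda(0)=\xi$, that imitates the word with strengths $t$ at scale $\Lambda$ with precision $C\delta$. It satisfies*

$$\text{size}\le C(\delta\Lambda)^{-1/2},\qquad T\le C\ln\Lambda .\tag{12}$$

*The constants $C,C_0$ do not depend on $\delta$ or $\Lambda$.*

**Result 2.** *Let $K\ge K_0$, let the endpoints be hyperbolic, and fix $k$. There is a constant $C$ such that, for all sufficiently small $\epsilon$ and all $\hbar$, some protocol of size at most $\epsilon$ has*

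$$T\le C\ln\frac1\epsilon,\qquad \Delta\le C\Big(\frac{\hbar}{\epsilon^{12}}\Big)^k .\tag{13}$$

*Conversely, suppose $z_\beta$ is at positive distance from the uncontrolled forward orbit of $z_\alpha$. Then every protocol of size at most $\epsilon$ with $\Delta\le1/2$ has*

$$T\ge\frac{\ln[1/(\epsilon+\sqrt\hbar)]}{\ln(K+2)}-C .\tag{14}$$

In particular, take $\epsilon=\hbar^{\nu}$ with $0<\nu<1/12$. The modulation vanishes with $\hbar$, the error can be made smaller than any prescribed power of $\hbar$, and the time has the optimal order $\ln\hbar^{-1}$.

The proof of Eq. (13) starts with the choice of a word. Take $M^*=1$ and four pairwise nonparallel forms, none parallel to $\ell_{\rm in}$ or $\ell_{\rm out}$. Their cubes span the homogeneous cubic polynomials, which generate the Lie algebra of $\mathcal N$ by Eq. (B1). The Chow-Krener theorem [18] states that if vector fields are bracket generating, some composition of their flows has full rank as a function of the flow times. Hence there is a word at which $t\mapsto\mathcal C\in\mathcal N$ has full rank. Its strengths can be taken nonzero, since full rank is an open condition.

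Append the inverse word, so that $\mathcal C$ is the identity. Insert $\ell_{\rm in}$ at the front and between all neighbors, and $\ell_{\rm out}$ at the end. Give the inserted entries small nonzero strengths. By the implicit function theorem, a small change of the other strengths restores the identity jet.

This word meets the conditions of Lemma 4, and $J(t,M,\xi)=\xi+M\circ\mathcal C$ meets those of Lemma 1. Fix $\delta$ so small that the bound in Lemma 2(a) is below $\delta_*$ for large $\Lambda$. By Eq. (12), size $\epsilon$ is attained with $\Lambda$ a constant multiple of $\epsilon^{-2}$. Equation (9) then gives Eq. (13). The lower bound (14) is proved in Appendix A 4.

### C. Non-Gaussian initial and target states

When the stretching reaches $\hbar^{-1/6}$, the cubic terms in Eq. (6) are of order one and can be used to reshape the packet.

**Result 3.** *Let $\chi_\alpha,\chi_\beta$ be any two profiles and let $\Delta_0>0$. For all sufficiently small $\hbar$, there is a protocol with $\Delta\le\Delta_0$ and $T\le C\ln\hbar^{-1}$ in each of two cases:*

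*(a) for any $K$ and any endpoints, with size below any fixed $\epsilon>0$;*

*(b) for $K\ge K_0$ and hyperbolic endpoints, with size at most $C\hbar^{1/12}$.*

*The constant $C$ does not depend on $\hbar$.*

Possible targets include oscillator number states and cat states whose separation is any fixed multiple of $\sqrt\hbar$.

By the universality of cubic gates (Appendix A 5), choose $M^*$ and a word such that $\hat M^*\hat{\mathcal C}\chi_\alpha$ approximates $\chi_\beta$, up to a phase, as closely as required. By Lemma 2(b), it remains to imitate this word at scale $\Lambda=\hbar^{-1/6}$.

For (b), discard entries of zero strength and insert entries of very small strength so that Lemma 4 applies. Use it with $\xi=0$ and a small fixed $\delta$.

For (a), consider one entry $(t,\ell)$ and choose $\ell'$ with $\ell\wedge\ell'=1$. Let $2^j\le\Lambda<2^{j+1}$. Lemma 3 supplies three protocols leading from $z_\alpha$ back to $z_\alpha$. Their jets are the squeeze $(\ell,\ell')\to(2\ell,\ell'/2)$, its inverse, and the flow of $t(\Lambda/2^j)^3\ell^3$. The last jet ranges over a compact set, so by regularity its protocol can be taken of bounded length.

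Apply the squeeze $j$ times, the cubic protocol once, and the inverse squeeze $j$ times. After a net number $r$ of squeezes, $Z_n=2^rA_n\ell+2^{-r}A_n'\ell'$ with bounded $A_n,A_n'$. Put $w_n=2^rA_n/\Lambda$. Then $\sum|w_n|$ is bounded and $\sum|Y_n|=O(1/\Lambda)$.

Within each of the three protocols, $\frac16\sum V_n'''A_n^3$ is the coefficient of $\ell^3$ in the cubic generator of its jet, by Eq. (A4). The squeezes therefore contribute zero to the sum in Eq. (10), and the middle protocol contributes $t$. Repeat this for every entry, and finish with a fixed protocol from $z_\alpha$ to $z_\beta$ with stability matrix $M^*$. The precision is $O(1/\Lambda)$ and the length is $O(\ln\Lambda)$.

## V. Conclusions

Coherent targeting in the kicked rotor does not require a locally stable replacement for the chaotic Hamiltonian. Weak modulation of a single harmonic controls the packet's center, its spreading, and the corrections to any finite order in $\hbar$. With strong chaos this takes a time logarithmic in the modulation, as in classical targeting.

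The results have definite limits. The threshold $K_0$ has not been optimized and lies far above $K=8$, where only Results 1 and 3(a) are established. The exponent 12 is not claimed to be sharp. The final tuning in Lemma 1 is shown to exist, and finding it means solving $4k+4$ real equations. Robustness against errors in the kicks has not been studied. Finally, all states considered are localized on the scale $\sqrt\hbar$. Whether two parameters per kick can reach extended states as well, as the disordered potentials of Ref. [6] do numerically, remains open.

## Appendix A: Quantum error estimates

### 1. From the line to the torus

Let $\hat T_m$, $m\in\mathbb Z^2$, be the phase space translations by $2\pi m$, and let $\Pi=\sum_m\hat T_m$ be the periodization. For even $N$, $\Pi$ intertwines the dynamics on the line and the torus. With suitable normalization, $\|\Pi f\|^2=\sum_m\langle f|\hat T_mf\rangle$ for Schwartz $f$ [19].

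For any center $(x_c,p_c)$, put $\mu(f)=\|(\hat x-x_c)^3f\|+\|(\hat p-p_c)^3f\|$. If $m\ne0$ and $|m_1|\ge|m_2|$, one of the points $x$, $x-2\pi m_1$ is at least $\pi|m_1|$ from $x_c$. Thus $|\langle f|\hat T_mf\rangle|\le2\|f\|\mu(f)/(\pi|m_1|)^3$. For the other $m$, use the momentum representation. Summation gives

$$\big|\,\|\Pi f\|^2-\|f\|^2\big|\le C\|f\|\,\mu(f).\tag{A1}$$

Packets of fixed profile have $\mu=O(\hbar^{3/2})$, so periodization preserves their norms asymptotically. Moreover,

$$\|\Pi f\|\le C\|f\|^{1/2}\quad\text{if }\|f\|\text{ and }\mu(f)\text{ are bounded.}\tag{A2}$$

Equation (A2) will be applied to the one-step errors $r_n=\hat U_n\psi_n-\psi_{n+1}$ of approximations $\psi_n=\hat L_n\chi_n$, with the $\chi_n$ in a bounded set of Schwartz space. Since $\sqrt\hbar|Z_n|\le C$ in these applications, all moments of $\psi_n$ about $z_n$ are bounded. One true step keeps them bounded about $z_{n+1}$, because all derivatives of $V_n$ are bounded. Hence $\mu(r_n)\le C$.

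### 2. Proof of Lemma 1

It suffices to treat $\eta$ below a small constant, since otherwise Eq. (9) follows from $\Delta\le1$. The expansion used is of the standard wave packet type [20], with the dependence on $\Lambda$ kept explicit.

**Expansion.** As a formal series in $\eta$,

$$\frac{R_n(\sqrt\hbar Z_n)}{\hbar}=\sum_{m\ge1}\eta^mQ_{nm},\qquad Q_{nm}=\frac{V_n^{(m+2)}(x_n)}{(m+2)!}\,\Lambda^{2-2m}\Big(\frac{Z_n}{\Lambda}\Big)^{m+2}.\tag{A3}$$

The coefficient norms satisfy $\sum_n|Q_{nm}|\le C\Lambda^{2-2m}$. The classical counterpart of Eq. (6) is the identity of jets

$$f_\Lambda=\xi+M\circ\varphi_{T-1}\circ\cdots\circ\varphi_0 ,\tag{A4}$$

where $\varphi_n$ is the time-one flow of $\sum_mQ_{nm}$.

Let $\hat P_n$ be the expansion of $\hat W_{n-1}\cdots\hat W_0$ through order $\eta^D$. Its coefficients are polynomials in $\hat X,\hat P$ of degree at most $3D$. They are bounded independently of $n$, by the bound on $\sum_n|Q_{nm}|$.

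The left side of Eq. (A3) equals $\eta(Z_n/\Lambda)^3\tilde R_n(\eta\Lambda^{-3}Z_n)$, where $\tilde R_n(y)=R_n(y)/y^3$ is bounded together with all its derivatives. Every $\eta$-derivative of $\hat W_n$, as a function of $\hat Z_n$, is therefore bounded by $|\hat Z_n/\Lambda|^3$ times a polynomial in $|\hat Z_n/\Lambda|$. With $\psi_n=\hat L_n\hat P_n|0\rangle$, Taylor's theorem gives

$$\|r_n\|=\|(\hat W_n\hat P_n-\hat P_{n+1})|0\rangle\|\le C\eta^{D+1}|Z_n/\Lambda|^3 .\tag{A5}$$

**A finite set of conditions.** Write $a=(X+iP)/\sqrt2$. The annihilation operator of the target, conjugated by $\hat L_T$, is

$$\hat b=a(\xi)/\eta+\hat B_0,\qquad B_0=a\circ M .$$

Expand $\hat W^{-1}\hat B_0\hat W=\sum_m\eta^m\hat B_m$ in nested commutators. A commutator with $\hat Q_{nm}$ raises the degree by at most $m$. So $\hat B_m$ has bounded coefficients and degree at most $m+1$. Its top-degree part is obtained by replacing commutators with Poisson brackets. By Eq. (A4), this is the part of degree $m+1$ of $a\circ f_\Lambda$.

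Write $\hat B_m|0\rangle=\sum_{j\le m+1}\beta_{mj}\hat a^{\dagger j}|0\rangle$ and $\hat B=a(\xi)/\eta+\sum_{m\le D}\eta^m\hat B_m$. Then

$$\hat B|0\rangle=\sum_{j=0}^{D+1}\eta^{j-1}\Phi_j\,\hat a^{\dagger j}|0\rangle,\qquad \Phi_j=\delta_{j0}\,a(\xi)+\sum_{m=\max(0,j-1)}^{D}\eta^{m+1-j}\beta_{mj}.$$

Thus $\Phi=\Phi^{\rm cl}(f_\Lambda)+O(\eta)$, where $\Phi_j^{\rm cl}(f)$ is the coefficient of $\bar a^j$ in $a\circ f$.

**Solving them.** The map $\Phi^{\rm cl}:\mathcal J\to\mathbb C^{D+2}$ vanishes at the identity. Its derivative there is onto, because the Hamiltonian $c\bar a^{j+1}+\bar ca^{j+1}$ changes $a$ at the rate $-i(j+1)c\bar a^j$. Hence $\Phi^{\rm cl}\circ J$ has a continuous right inverse $\tau$ on a closed ball about zero.

For small $\delta_*$ and $\eta$, the continuous map $y\mapsto y-\Phi(\tau(y))$ sends that ball into itself. Brouwer's theorem gives a protocol with $\Phi=0$, that is, $\hat B|0\rangle=0$.

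**The error.** The formal identity $\hat B_0\hat W=\hat W\sum_m\eta^m\hat B_m$ shows that $\hat b\hat P_T-\hat P_T\hat B$ is a polynomial with coefficients $O(\eta^{D+1})$. For the protocol just found, $\|\hat b\hat P_T|0\rangle\|\le C\eta^{D+1}$.

Since $\hat b^\dagger\hat b\ge1$ on the orthogonal complement of its kernel, $\psi_T$ differs from a multiple of the target by a vector of norm $O(\eta^{D+1})$. That vector also has bounded $\mu$. Apply Eq. (A2) to it and to each $r_n$:

$$\sqrt\Delta\le C\eta^{(D+1)/2}\Big(1+\sum_n|Z_n/\Lambda|^{3/2}\Big)\le C\eta^{k}.$$

This is Eq. (9). ∎

### 3. Proof of Lemma 2

Put $q_n=\frac16V_n'''(x_n)w_n^3\ell_i^3$ and $y_n=|w_n|+|Y_n|$. Then $|Q_{n1}-q_n|\le C\delta y_n^2$. The $q_n$ of one group commute, and they add up to $t_i\ell_i^3$ with error $O(\delta)$.

In Eq. (A4) the generators have bounded total norm, so their product in $\mathcal N$ is Lipschitz in them. Replacing them by the $q_n$ costs $O(\delta+\Lambda^{-2})$. This proves (a).

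For (b), $\eta=1$. Let $\chi_n=e^{-i\hat q_{n-1}}\cdots e^{-i\hat q_0}\chi$. Each $\chi_n$ results from at most $m$ cubic gates of bounded strength, so these functions form a bounded set of Schwartz space. The exponent of $\hat W_n$ differs from its cubic term by at most $C\Lambda^{-2}(\hat Z_n/\Lambda)^4$. Duhamel's formula gives

$$\|(\hat W_n-e^{-i\hat q_n})\chi_n\|\le\int_0^1\Big\|\Big[\frac{R_n(\sqrt\hbar\hat Z_n)}{\hbar}-\hat q_n\Big]e^{-i\tau\hat q_n}\chi_n\Big\|d\tau\le C(\delta+\Lambda^{-2})y_n^2 .$$

Also $\|\chi_T-\hat{\mathcal C}\chi\|\le C\delta$. Apply Eq. (A2) and sum, using $\sum_ny_n\le C$. ∎

### 4. The lower bound on the time

Let $(x_n^0,p_n^0)$ be the uncontrolled orbit and $\Psi_n$ the controlled state on the torus. Let $\rho_n$ be the larger of $\|(e^{i\hat x}-e^{ix_n^0})\Psi_n\|$ and $\|(e^{i\hat p}-e^{ip_n^0})\Psi_n\|$. By Eq. (A1), $\rho_0=O(\sqrt\hbar)$.

In the Heisenberg picture, a kick multiplies $e^{i\hat p}$ by $e^{-i[V_n(\hat x+\hbar)-V_n(\hat x)]/\hbar}$. This function differs from $e^{-iK\sin x_n^0}$ by at most $K|e^{ix}-e^{ix_n^0}|+\epsilon+C\hbar$. Free motion sends $e^{i\hat x}$ to $e^{i\hbar/2}e^{i\hat x}e^{i\hat p}$. Therefore

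$$\rho_{n+1}\le(K+2)\rho_n+\epsilon+C\hbar,\qquad\text{so}\qquad \rho_T\le C(K+2)^T(\epsilon+\sqrt\hbar).$$

On the other hand,

$$\langle\beta|(e^{i\hat x}-e^{ix_T^0})|\Psi_T\rangle=(e^{ix_\beta}-e^{ix_T^0})\langle\beta|\Psi_T\rangle+O(\sqrt\hbar),$$

and likewise for $p$. If $\Delta\le1/2$, the distance assumption gives $\rho_T\ge c-C\sqrt\hbar$ with $c>0$. Equation (14) follows. ∎

### 5. Universality of cubic gates

The statement needed is that the operators $\hat M\hat{\mathcal C}$, times phases, are strongly dense in the unitary group of $L^2(\mathbb R)$. It is the universality of Lloyd and Braunstein [21]. A short proof is included for completeness, using a conjugation limit of the kind employed in Ref. [10].

These operators form a group. Let $\mathcal G$ be its closure in the unitary group. Let $\mathcal V$ be the vector space of real polynomials $F$ with $e^{itF(\hat X)}\in\mathcal G$ for all $t$. It contains $1,X^2,X^3$. For $F\in\mathcal V$ and $\tau\downarrow0$,

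$$e^{-iF/\sqrt\tau}e^{-i\tau\hat P^2}e^{iF/\sqrt\tau}=e^{-i(\sqrt\tau\hat P+F')^2}\longrightarrow e^{-iF'^2}.$$

The convergence is strong, since the generators converge on $C_c^\infty$, a core for the limit. By polarization, $F_1'F_2'\in\mathcal V$ whenever $F_1,F_2\in\mathcal V$. Induction gives $X^j\in\mathcal V$ for all $j\ge2$.

The Stone-Weierstrass theorem and dominated convergence then give $e^{iF(\hat X)}\in\mathcal G$ for every continuous real $F$. Metaplectic conjugation gives all $e^{it\cos(\hat\ell+c)}$. By the Lie product formula, $e^{i\hat H}\in\mathcal G$ for every self-adjoint $\hat H$ in the span of the operators $e^{i\hat\ell}$.

This span is an irreducible $*$-algebra. By the von Neumann and Kaplansky density theorems, every bounded self-adjoint operator is a bounded strong limit of such $\hat H$. Hence $\mathcal G$ contains every unitary. ∎

## Appendix B: Realizing every jet with weak kicks

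This appendix proves Lemma 3. A *loop* is a protocol leading from $z_\alpha$ back to $z_\alpha$ on the torus.

### 1. Connecting points

By Eq. (7), two kicks of size less than $\epsilon/2$ can displace the point reached after them anywhere within a disc of fixed radius. Recurrent points of the twice iterated uncontrolled map are dense, by Poincaré's theorem. One displacement can therefore make any orbit return arbitrarily close to its starting point. A second then reaches a whole disc of fixed radius about that point. Chains of such discs join any two points of the torus.

### 2. Regular protocols

Regard $x_n$ as a function of the initial point. Changing kick $n$ by $\delta V$ precomposes $F_u$ with the Hamiltonian flow of $\delta V(x_n)$. Let $E(u)$ be the span of the Taylor polynomials at $z_\alpha$, of degree $D+2$ and modulo constants, of $\cos x_n$ and $\sin x_n$ for $0\le n<T$. Then $u$ is regular exactly when $E(u)$ is the whole polynomial space. In particular, every continuation of a regular protocol is regular.

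Allow kicks of any size for the moment, and choose $u$, of any length, to maximize $\dim E(u)$. No continuation enlarges $E(u)$. Continue with an arbitrary kick $V_T$ followed by zero kicks. Then

$$x_{T+n}=x_T+np_T-nV_T'(x_T),\qquad n\ge1 .$$

The Taylor polynomial of $e^{ix_{T+n}}$ lies in the complexification of $E(u)$. So do its derivatives with respect to the two coefficients of $V_T$, taken at $V_T=0$. These span the Taylor polynomials of $e^{i(mx_T+np_T)}$ for all $m\in\mathbb Z$ and $n\ge1$.

No nonzero polynomial in $(m,n)$ vanishes on this half lattice. The Taylor polynomials of these exponentials therefore span everything, and $u$ is regular. The relevant minors are analytic in the kick coefficients, so regular protocols of this length are dense. In particular there are some of arbitrarily small size.

### 3. An elliptic loop

Two known theorems are used. First, if no nonzero tangent vector of a diffeomorphism of a compact manifold has a bounded two-sided orbit, then the nonwandering set is uniformly hyperbolic [22]. For an area-preserving map that set is the whole manifold. Second, a uniformly hyperbolic diffeomorphism of a torus acts on first homology by a matrix with no eigenvalue of modulus one [23].

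The uncontrolled map acts on homology by a shear. Consequently, along some uncontrolled orbit, the recursion in Eq. (3) has a bounded nonzero scalar solution $\zeta_n$.

Put $(\mathsf L\zeta)_n=\zeta_{n+1}+\zeta_{n-1}-d_n\zeta_n$, and truncate $\zeta$ to a long interval. If $\zeta$ is square summable, the resulting boundary terms tend to zero. Otherwise they stay bounded while the norm diverges. In either case some truncation satisfies $\|\mathsf L\tilde\zeta\|<\frac\epsilon4\|\tilde\zeta\|$.

Form a loop of size less than $\epsilon/2$ from a regular protocol, a connection to this orbit segment, the segment itself, and a connection back. Extend its $d_n$ periodically. The periodic operator $\mathsf L$ has spectrum within $\epsilon/4$ of zero, as the trial vector $\tilde\zeta$ shows.

Now add a constant $\lambda$ to every $c_n$ in Eq. (7). The orbit is unchanged, and $d_n$ becomes $d_n+\lambda$. By Floquet theory [24], the spectrum of $\mathsf L$ is $\{\lambda:|\mathrm{tr}\,M(\lambda)|\le2\}$, a finite union of nondegenerate intervals. The trace is a nonconstant polynomial, so $|\mathrm{tr}\,M(\lambda)|<2$ on some interval with $|\lambda|<\epsilon/2$. By analyticity, regularity fails only at isolated $\lambda$. There is thus a regular loop of size less than $\epsilon$ with elliptic stability matrix.

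### 4. Generating the group

Let $S\subset G$ be the set of jets of regular loops of size less than $\epsilon$. It is open and closed under multiplication. An open subsemigroup of a connected group that contains the identity is the whole group. This fact is used repeatedly in the following argument, which is of a type familiar from the theory of Lie semigroups [25].

The linear parts of elements of $S$ include an open set of elliptic matrices. One of them is conjugate to a rotation by $\pi m/m'$ with $m$ odd. Its $m'$th power gives $h\in S$ with linear part $-1$. The quadratic terms then cancel in $h\circ h$.

Let $\mathcal N_j$ consist of the jets equal to the identity through degree $j$, so that $\mathcal N_1=\mathcal N$ and $\mathcal N_{D+1}$ is trivial. The quotient $\mathcal N_j/\mathcal N_{j+1}$ is the space $\mathcal P_{j+2}$ of homogeneous Hamiltonians of degree $j+2$, and commutators induce Poisson brackets. Bracketing monomials with $X^3$ and $P^3$ shows that

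$$\mathrm{span}\,\{\mathcal P_3,\mathcal P_{j+1}\}=\mathcal P_{j+2},\qquad j\ge2 .\tag{B1}$$

Put $S'=S\cap\mathcal N$. Since $h\circ h\in\mathcal N_2$, the semigroup $S'$ maps onto $\mathcal N/\mathcal N_2$.

Suppose it maps onto $\mathcal N/\mathcal N_j$, with $j\ge2$. Work modulo $\mathcal N_{j+1}$, where $\mathcal P_{j+2}$ is central, and write this subgroup additively. Its intersection with $S'$ contains a ball of some center $v$ and radius $\rho$. It therefore contains the ball of center $n^2v$ and radius $n^2\rho$ for every $n\geq1$.

By Eq. (B1), $-v$ is a finite sum of commutators $[A_i,B_i]$ with $A_i\in\mathcal N$ and $B_i\in\mathcal N_{j-1}$. By the induction hypothesis, these elements can be adjusted by central factors to lie in $S'$. Likewise there are $A_i',B_i'\in S'$ equal to their inverses up to central factors. Then

$$\prod_iA_i^nB_i^nA_i'^{\,n}B_i'^{\,n}=-n^2v+nv'\in S'$$

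for a fixed $v'$. For large $n$, the negative of this element lies in the ball just described. So $S'$ contains the identity modulo $\mathcal N_{j+1}$, and maps onto $\mathcal N/\mathcal N_{j+1}$.

By induction, $S$ contains the identity, and $S=G$. Following a suitable loop by any fixed connection from $z_\alpha$ to $z_\beta$ proves Lemma 3. ∎

## Appendix C: Constructing fast protocols

This appendix proves Lemma 4. Put $\sigma=\theta K/2-3$. Within distance $\theta/2$ of $\mathcal H$, one has $\sigma+1\le|g'|\le K+2$. Throughout, $K$ is large with $\theta$ fixed. In particular, $\sigma^2\ge2(K+3)$.

Consider a scalar solution of

$$e_{j+1}+e_{j-1}=d_je_j,\qquad \sigma+1\le|d_j|\le K+2,\qquad e_1=1,\quad|e_0|\le1 .\tag{C1}$$

For $j\ge1$, the ratios $\varrho_j=e_{j+1}/e_j$ satisfy $\sigma\le|\varrho_j|\le K+3$. For two such problems and $j\ge2$,

$$|\varrho_j-\tilde\varrho_j|\le|d_j-\tilde d_j|+\sigma^{-2}|\varrho_{j-1}-\tilde\varrho_{j-1}| .$$

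Summing gives the distortion estimate

$$\big|\ln|e_n/\tilde e_n|\big|\le\frac2\sigma\Big(|e_0-\tilde e_0|+\sum_{1\le j<n}|d_j-\tilde d_j|\Big).\tag{C2}$$

### 1. An orbit of tangency

The claim is that there is an uncontrolled orbit $\gamma_j$ with $|\gamma_0-\pi/2|\le3/K$ and $\gamma_j\in\mathcal H$ for all $j\ne0$, along which

$$\zeta_{j+1}+\zeta_{j-1}=g'(\gamma_j)\zeta_j,\qquad \zeta_0=1,\qquad|\zeta_j|\le\sigma^{-|j|}\tag{C3}$$

has a solution. This is the phenomenon of Refs. [12,13]. It is derived here in the form needed, by a nested interval argument in the style of Schmidt's game [26].

**The tangency condition.** Extend $1/g'$ from $\mathcal H$ to a function $h$ on the circle by linear interpolation across the two gaps. Then $|h|\le1/(\sigma+1)$ and $\mathrm{Lip}\,h=O(1/K)$. Define $m$ by

$$m(x_0,x_1)=\frac{h(x_1)}{1-h(x_1)\,m\big(x_1,g(x_1)-x_0\big)} .$$

The right side is a contraction, with factor $\sigma^{-2}$, on functions bounded by $1/\sigma$. It turns a Lipschitz constant $l$ into at most $2\,\mathrm{Lip}\,h+(K+3)\sigma^{-2}l$. Hence $m$ exists and $\mathrm{Lip}\,m=O(1/K)$.

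If $x_1,x_2,\ldots\in\mathcal H$, then $m(x_0,x_1)$ is the ratio $\zeta_1/\zeta_0$ of the forward decaying solution. By the time symmetry of Eq. (2), $m(x_0,x_{-1})$ plays the same role backward. With $x_1=\tau$, the two solutions join at $j=0$ exactly when

$$g'(x_0)=m(x_0,\tau)+m\big(x_0,g(x_0)-\tau\big).$$

On $|x_0-\pi/2|\le3/K$, the left side increases from about $-1$ to about $5$ with slope at least $K/2$. The right side and its Lipschitz constant are $O(1/K)$. So there is a unique solution $x_0(\tau)$, with Lipschitz constant $O(K^{-2})$.

This gives a curve of orbits $x_j(\tau)$, on which the difference quotients of $x_{\pm1}$ are $\pm1+O(K^{-2})$. It remains to find $\tau$ with $x_j(\tau)\in\mathcal H$ for all $j\ne0$.

**Distortion.** Let $I$ be an interval of $\tau$ on which $x_1,\dots,x_{n-1}$ stay in $\mathcal H$. For $1\le j\le n$, let $L_j$ be the length of $x_j(I)$, lifted to the line. Let $\lambda_j$ be $|I|$ times the infimum of the moduli of the difference quotients of $x_j$ on $I$.

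After normalization, differences of two orbits solve Eq. (C1), with $d_j$ a difference quotient of $g$. Thus the $x_j$ are monotone, and $L_{j+1}\ge\sigma L_j$ and $\lambda_{j+1}\ge\sigma\lambda_j$ for $j<n$. For two pairs of orbits, $|d_j-\tilde d_j|\le KL_j$. Equation (C2) shows that

$$L_j\le2\lambda_j\quad\text{whenever }j=1\text{ or }L_{j-1}\le\pi/\sigma .$$

For $n\ge2$, $L_{n-1}\le\pi$ because $x_{n-1}(I)\subset\mathcal H$. The displayed bound thus applies to $j=n-1$ and gives $L_{n-1}\le2\lambda_n/\sigma$. Applying it again shows that $\lambda_n\le1$ implies $L_n\le2$. The same statements hold for negative times.

**Nested intervals.** Keep a forward counter $n$ such that $x_1,\dots,x_{n-1}$ stay in $\mathcal H$ on $I$ and $\lambda_n\ge1/10$. Keep a backward counter with the analogous property. Start with $|I|=1/2$ and both counters equal to 1. In each round, cut $I$ into ten equal closed parts.

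- If $\lambda_n>1$, every part preserves the forward property with the same $n$.
- If $\lambda_n\le1$, then $x_n(I)$ has length at most 2 and meets at most one gap. The gap is shorter than $1/100$, so its preimage is shorter than $|I|/10$ and meets at most two parts. On any other part, $x_n\in\mathcal H$ and $\lambda_{n+1}\ge\sigma/100\ge1/10$. The counter advances.

The two counters together exclude at most four parts. Keep one of the others. For fixed $n$, $\lambda_n$ tends to zero with $|I|$, so both counters advance without bound. The common point of the intervals gives $\gamma$.

By Eq. (C3), the term $j=0$ dominates the sum in

$$\kappa=-\frac K6\sum_j\zeta_j^3\sin\gamma_j ,\tag{C4}$$

so $\kappa\ne0$.

### 2. Hyperbolic blocks

From here on, constants may depend on $K$, and $\asymp$ means equality up to bounded factors.

Let $x_j^+$ and $x_{-j}^-$, $j\ge0$, be a forward and a backward uncontrolled orbit, lying in $\mathcal H$ for $j\ge1$. Given a large $\Gamma$, choose $r$ so that the solution of Eq. (C1) along $x^+$, with $e_0=0$, has $\Gamma\le|e_{r+1}|\le(K+3)\Gamma$. Choose $r'$ in the same way for $x^-$. Concatenate the two pieces into

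$$(\bar x_0,\dots,\bar x_L)=(x_0^+,\dots,x_r^+,x_{-r'}^-,\dots,x_0^-),\qquad L=O(\ln\Gamma).$$

At interior sites this violates Eq. (2) only for $j=r,r+1$, by residuals $\rho_j\in[-\pi,\pi]$. As in the anti-integrable limit [27], seek corrections with $y_0=y_L=0$ and

$$g(\bar x_j+y_j)-g(\bar x_j)=y_{j+1}+y_{j-1}+\rho_j .$$

For large $K$, solving for $y_j$ defines a contraction of the cube $|y_j|\le\theta/2$ into itself. Its fixed point gives an exact orbit segment, called a *block*.

On the first half, $y_j$ solves a homogeneous recursion of the type (C1) with $y_0=0$. Hence $|y_j|\le\sigma^{j-r}$ there, and similarly on the second half. In particular, $\sum_j|y_j|$ is bounded. Equation (C2) then gives

$$|y_1|+|y_{L-1}|\le C/\Gamma .\tag{C5}$$

Along the block, let $e$ and $e'$ solve the linearized equation with $e_0=e_L'=0$ and $e_1=e_{L-1}'=1$. Put $\omega=e_L=e_0'$. This is a tridiagonal determinant, and such determinants are unchanged by reversing the order of the sites. Applying Eq. (C2) to each half therefore gives $|\omega|\asymp\Gamma^2$.

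The solution with boundary forms $v,v'$ is

$$Z_j=\frac{e_j'}{\omega}v+\frac{e_j}{\omega}v',\qquad\Big|\frac{e_j'}\omega\Big|\le\sigma^{-j},\qquad\Big|\frac{e_j}\omega\Big|\le\sigma^{j-L}.\tag{C6}$$

It has $Z_j\wedge Z_{j+1}=1$ exactly when $v\wedge v'=\omega$.

Finally, put $m^+=e_1'/\omega$ and $m^-=e_{L-1}/\omega$. The first is the continued fraction $1/(d_1-1/(d_2-\cdots))$, whose sensitivity to $d_j$ is at most $\sigma^{-2j}$. For $j\le r$ one has $|y_j|\le(K+3)^j|y_1|$, and $\sigma^{-2r}\le1/\Gamma$. Together with the same argument at the other end, this gives

$$|m^+-m(x_0^+,x_1^+)|+|m^--m(x_0^-,x_{-1}^-)|\le C/\Gamma .\tag{C7}$$

### 3. Assembling the protocol

Put $\Omega=\delta\Lambda$, and let the word have $w$ entries. There will be junction times $n_0<\dots<n_{2w+4}$.

**Positions.** Follow the uncontrolled orbit of $z_\alpha$ up to a fixed time $n_0$ after which it stays in $\mathcal H$. End with a fixed stretch of the uncontrolled orbit arriving at $z_\beta$. Take this stretch at least three steps long, and long enough that the orbit lies in $\mathcal H$ before it. It begins at time $n_{2w+4}$.

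Join the two stretches by $2w+4$ blocks. The first leads from the orbit of $z_\alpha$ into the past of $\gamma$. The last leads from the future of $\gamma$ into the orbit of $z_\beta$. Both use $\Gamma=\Omega^{1/2}$. The others lead from the future of $\gamma$ into its past, with $\Gamma=\Omega$.

The position at each inner junction is $\gamma_0$. The block following $n_j$ has $|\omega_j|\asymp\Omega$ at the two ends and $|\omega_j|\asymp\Omega^2$ otherwise.

Shift $x_{T-1}$ and $x_T$ by $O(\Lambda^{-3})$ so that $z_T=z_\beta+\Lambda^{-3}\xi$. By Eq. (C5), all the $s_n$ of Eq. (7) are $O(\Omega^{-1/2})$.

**Forms.** For $n\le n_0+1$, use the uncontrolled linearization. For $n\ge n_{2w+4}-1$, use the uncontrolled linearization along the orbit of $z_\beta$, run backward from the final values prescribed by $M$.

Write $v_j=Z_{n_j}$. Define $\ell_{\rm in}=v_0$, and let $\ell_{\rm out}$ be $v_{2w+4}$ evaluated at $M=M^*$. Consistency with Eq. (C6) on the end blocks requires

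$$v_1=\omega_0(Z_{n_0+1}-m^+v_0),\qquad v_{2w+3}=\omega_{2w+3}(Z_{n_{2w+4}-1}-m^-v_{2w+4}).$$

These forms have norm $\asymp\Omega$ and satisfy the bracket conditions of their blocks. They therefore make angles bounded away from zero with $\ell_{\rm in}$ and $\ell_{\rm out}$, respectively, for $M$ near $M^*$.

At the remaining odd junctions, place the word:

$$v_{2i+1}=\Lambda\,(t_i/\kappa)^{1/3}\ell_i,\qquad i=1,\dots,w .\tag{C8}$$

At the even inner junctions, set

$$v_j=\frac{\omega_jv_{j-1}+\omega_{j-1}v_{j+1}}{v_{j-1}\wedge v_{j+1}} .$$

Then $v_j\wedge v_{j+1}=\omega_j$ for every block. Successive odd forms are uniformly nonparallel, so the even inner forms satisfy $c\,\delta\Omega\le|v_j|\le C\Omega$. Fill in the blocks with Eq. (C6). By Sec. III A, this defines a protocol, continuous in $(t,M,\xi)$, with $T=O(\ln\Lambda)$.

**Size.** Apart from the effect of the final shift, $c_n$ vanishes except at the inner junctions. There Eq. (C6) gives

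$$d_{n_j}v_j=(m^++m^-)v_j+\frac{v_{j+1}}{\omega_j}+\frac{v_{j-1}}{\omega_{j-1}},$$

where $m^+$ belongs to the following block and $m^-$ to the preceding one. By Eq. (C7) and the tangency condition, $m^++m^-=g'(\gamma_0)+O(\Omega^{-1/2})$. The last two terms contribute $O[(\delta\Omega)^{-2}]$ to $d_{n_j}$. For $\Omega\ge\delta^{-2}$, the size is therefore $O(\Omega^{-1/2})$, which is Eq. (12).

**Imitation.** On the two blocks adjacent to $n_{2i+1}$, let $w_n\ell_i$ be the contribution of $v_{2i+1}$ to $Z_n/\Lambda$ in Eq. (C6). Put $w_n=0$ elsewhere, and assign everything else to $Y_n$. The geometric decay in Eq. (C6) gives $\sum|w_n|\le C_0$ and $\sum|Y_n|\le C\Omega/\Lambda=C\delta$.

Let $\Lambda\to\infty$ at fixed $j=n-n_{2i+1}$. Then $x_n\to\gamma_j$ and $V_n'''(x_n)\to-K\sin\gamma_j$. The continued fractions converge, so $w_n\to(t_i/\kappa)^{1/3}\zeta_j$. Dominated convergence and Eq. (C4) give

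$$\tfrac16\sum_{n\in\text{group }i}V_n'''(x_n)w_n^3\longrightarrow t_i ,$$

uniformly in the parameters. Thus Eq. (10) holds for large $\Lambda$. ∎

## References

[1] E. Ott, C. Grebogi, and J. A. Yorke, Phys. Rev. Lett. **64**, 1196 (1990).

[2] T. Shinbrot, E. Ott, C. Grebogi, and J. A. Yorke, Phys. Rev. Lett. **65**, 3215 (1990).

[3] S. Tomsovic, J. D. Urbina, and K. Richter, Phys. Rev. Lett. **130**, 020201 (2023).

[4] S. Tomsovic, J. D. Urbina, and K. Richter, *Controlling quantum chaos: time-dependent kicked rotor*, arXiv:2305.14187.

[5] L. Beringer, M. Steinhuber, J. D. Urbina, K. Richter, and S. Tomsovic, arXiv:2401.17744.

[6] L. Beringer, M. Steinhuber, K. Richter, and S. Tomsovic, *Quantum chaos as an essential resource for full quantum state controllability*, arXiv:2512.13384.

[7] M. Gruebele and P. G. Wolynes, Phys. Rev. Lett. **99**, 060201 (2007).

[8] T. Takami, H. Fujisaki, and T. Miyadera, arXiv:nlin/0402005.

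[9] A. A. Allocca, D. K. Verma, S. Ganeshan, and J. H. Wilson, arXiv:2506.10067; M. Prasad *et al.*, arXiv:2604.19874.

[10] A. Duca and V. Nersesyan, *Bilinear control and growth of Sobolev norms for the nonlinear Schrödinger equation*, arXiv:2101.12103.

[11] F. L. Moore *et al.*, Phys. Rev. Lett. **75**, 4598 (1995).

[12] S. E. Newhouse, Publ. Math. IHÉS **50**, 101 (1979).

[13] P. Duarte, Ann. Inst. H. Poincaré C **11**, 359 (1994).

[14] J. Bochi, Ergodic Theory Dynam. Systems **22**, 1667 (2002).

[15] S. Gonchenko, D. Turaev, and L. Shilnikov, Nonlinearity **20**, 241 (2007).

[16] K. R. Brown, A. W. Harrow, and I. L. Chuang, Phys. Rev. A **70**, 052318 (2004).

[17] E. J. Heller, J. Chem. Phys. **62**, 1544 (1975).

[18] A. J. Krener, SIAM J. Control **12**, 43 (1974).

[19] A. Bouzouina and S. De Bièvre, Commun. Math. Phys. **178**, 83 (1996).

[20] G. A. Hagedorn, Ann. Phys. (N.Y.) **135**, 58 (1981); M. Combescure and D. Robert, Asymptot. Anal. **14**, 377 (1997).

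[21] S. Lloyd and S. L. Braunstein, Phys. Rev. Lett. **82**, 1784 (1999); see also F. Arzani, R. I. Booth, and U. Chabaud, arXiv:2501.13857.

[22] R. Mañé, Trans. Amer. Math. Soc. **229**, 351 (1977); J. F. Selgrade, *ibid.* **203**, 359 (1975).

[23] J. Franks, Proc. Sympos. Pure Math. **14**, 61 (1970); A. Manning, Amer. J. Math. **96**, 422 (1974).

[24] G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, 2000), Chap. 7.

[25] J. D. Lawson, Proc. Edinburgh Math. Soc. **30**, 479 (1987).

[26] W. M. Schmidt, Trans. Amer. Math. Soc. **123**, 178 (1966).

[27] S. Aubry and G. Abramovici, Physica D **43**, 199 (1990).
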